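\documentclass[pre,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Sharp Threshold and Optimal Accuracy for Correlation Function
Bootstrapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much short-time correlation data is needed to identify a
chaotic quantum system, and how accurately its levels can then be found in the
presence of noise.  The input is the correlation matrix of $M$ wave packets up
to time $T_{\rm max}$, with relative noise $\epsilon$, for an $N$-level system
from the circular unitary ensemble with Heisenberg time $T_H$.  If
$\alpha=MT_{\rm max}/T_H<1$, no method resolves the spectrum, even from exact
data.  For any fixed $\alpha>1$ and $\ln N\ll M\ll N$, a tapered bootstrapping
procedure finds every level to within a constant times
$\epsilon\sqrt{M\ln N/\alpha^3}$ mean spacings, whenever this number is below
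one.  No minimum level separation is required, and we prove that no method can
improve on this accuracy by more than a constant factor.  Error bounds are also
obtained for wave functions, long-time dynamics, systematic errors in the
input, and open systems.
\end{abstract}

\maketitle

\section{Introduction}
\label{secintro}

Random matrix theory describes the levels and wave functions of a chaotic
quantum system statistically, but it cannot tell one such system from another.
The information that does so lies in the dynamics, which is usually known only
for short times and with limited accuracy, whether it comes from a
semiclassical calculation, a simulation, or an experiment.  One would like to
know how much of this information is enough, and what is the most that can be
learned from it.

Kaplan's bootstrapping method~\cite{kaplan} starts from the correlation
functions of $M$ wave packets up to a time $T_{\rm max}$.  It extracts the
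amplitudes of first return to the span of the packets, discards the returns
later than $T_{\rm max}$, and iterates the rest.  The controlling parameter is
$\alpha=MT_{\rm max}/T_H$, where $T_H$ is the Heisenberg time.  According to
the estimates of Ref.~\cite{kaplan}, for $1\lesssim\alpha\lesssim\sqrt M$ the
approximation survives until $T_{\rm break}\sim(T_H/M)e^{\alpha/2}$.  An error
thus remains even for exact input, and reaching the Heisenberg time requires
$\alpha\gtrsim 2\ln M$.  Stability under noise was examined numerically, for
$M=2$ and $6$.  The statistical side of the approach was developed further in
Ref.~\cite{smith}.

For exact input one can do better.  It is well known that filter
diagonalization of a cross-correlation matrix shortens the signal needed for
exact recovery by a factor of $M$~\cite{fdm,cross}, and a similar trade of time
for number of correlators has been seen numerically for maximum-entropy
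extensions~\cite{gambetta}.  The difficulty is to control the effect of noise.
Error bounds for truncated Krylov diagonalization mainly concern the lowest
levels~\cite{epperly}.  For a single signal, an error falling as
$T_{\rm max}^{-3/2}$ is attainable and optimal~\cite{ding,fannjiang}, but only
when $T_{\rm max}$ exceeds the inverse of the smallest level
spacing~\cite{moitra}.  For $N$ levels with unitary random matrix statistics,
this means $T_{\rm max}\gtrsim N^{1/3}T_H$~\cite{benarous}.  Filtering methods
with several initial states locate clusters of levels and count their
multiplicities, provided that the clusters are separated by more than
$1/T_{\rm max}$~\cite{qfames}.  Closest to the present work is the analysis of
Fuksa, Eisert, and Roth~\cite{fuksa}, which needs no separation.  It assumes a
complete set of initial states, $M=N$, and its upper and lower bounds on the
level error do not match.  None of these guarantees covers the regime for which
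bootstrapping was designed, where $M\ll N$, $T_{\rm max}\sim T_H/M$, and each
Fourier resolution cell holds about $M$ levels.

Here we settle the problem in that regime, up to constant factors.  We model a
chaotic map by the circular unitary ensemble (CUE), with eigenphases $\theta_a$
and mean spacing $\Delta$, and add Gaussian noise of relative size $\epsilon$
as in Ref.~\cite{kaplan}.  For every $0<\delta\le1$ we show that there is a
constant $A=A(\delta)$ such that, if
\begin{equation}
\label{regime}
1+\delta\le\alpha\le\ln N\,,\qquad A\ln N\le M\le N/A\,,\qquad
\epsilon\le 1/A\,,
\end{equation}
an explicit procedure returns levels $\tilde\theta_a$ obeying
\begin{equation}
\label{main}
\max_a|\tilde\theta_a-\theta_a|\le A\,(u+u^2)\,\Delta\,,\qquad
u=\epsilon\sqrt{\frac{M\ln N}{\alpha^3}}\,,
\end{equation}
with probability $1-O(1/N)$.  Conversely, {\it every} method, for any $M$ and
$\alpha$, has
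\begin{equation}
\label{lower}
\max_a|\tilde\theta_a-\theta_a|\ge c\,\min(u,1)\,\Delta
\end{equation}
with probability $1-O(N^{-1/2})$, where $c>0$ is an absolute constant.  For
$\alpha<1$ every method fails even at $\epsilon=0$.  The procedure itself is a
variant of filter diagonalization, with a tapered time window.  What is new is
the analysis, which shows that it remains stable down to the threshold and has
the best possible order of accuracy.

We describe the procedure in Sec.~\ref{secboot}, and show in
Sec.~\ref{secmodels} that it is well conditioned above threshold.
Sec.~\ref{secconv} contains the error bounds, which apply to any well
conditioned system, random or not.  In Sec.~\ref{secopt} we specialize them to
the CUE and prove the matching lower bounds.  Sec.~\ref{secsum} reviews the
results and their limitations.

\section{Bootstrapping with a Tapered Time Window}
\label{secboot}

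Let $U$ be the unitary evolution operator for one time step on an
$N$-dimensional Hilbert space, with $U\Psi_a=e^{i\theta_a}\Psi_a$ and
$0\le\theta_1\le\dots\le\theta_N<2\pi$.  Measuring time in steps, we have
$T_H=N$, $\Delta=2\pi/N$, $T_{\rm max}=L$, and $\alpha=ML/N$.  The distance
$|\theta-\theta'|$ between phases is taken around the circle.  The orthonormal
wave packets form the columns of an $N\times M$ matrix $\Phi$, and the vector
$v_a=\Phi^\dagger\Psi_a$ lists the amplitudes of an eigenstate on the packets.
The input is
\begin{equation}
\label{data}
\tilde{\mathbf C}(m)={\mathbf C}(m)+\epsilon{\mathbf D}(m)\,,\qquad
{\mathbf C}(m)=\Phi^\dagger U^m\Phi=\sum_a e^{im\theta_a}v_av_a^\dagger\,,
\qquad 1\le m\le L\,,
\end{equation}
extended by $\tilde{\mathbf C}(0)=1$ and
$\tilde{\mathbf C}(-m)=\tilde{\mathbf C}(m)^\dagger$.  By Gaussian noise we
mean that the $D_{ij}(m)$ are independent circular complex Gaussian variables
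of variance $1/N$.  We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$
for the Frobenius norm, and $x\lesssim y$ for an inequality up to a constant
factor.

The evolved packets and their overlaps are collected in the matrices
\begin{equation}
K=(\Phi,U\Phi,\dots,U^L\Phi)\,,\qquad {\mathbf T}=K^\dagger K\,,\qquad
{\mathbf T}_{mn}={\mathbf C}(n-m)\,,\quad 0\le m,n\le L\,.
\end{equation}
The same block Toeplitz matrix built from the noisy input is
$\tilde{\mathbf T}={\mathbf T}+{\mathbf E}$.  We fix $0<\beta\le1/8$, set
$q=\lceil\beta L\rceil$, and let $W$ multiply the $m$-th block by the
trapezoidal weight
\begin{equation}
w_m=\min\left\{1,\frac{m+1}{q},\frac{L-m}{q}\right\}\,.
\end{equation}
Let $Z$ be the cyclic shift taking block $m$ to block $m+1$.  Because $w_L=0$,
\begin{equation}
\label{shift}
KZW=UKW\,.
\end{equation}
From the input we form
\begin{equation}
\label{sh}
\tilde{\mathbf S}=W\tilde{\mathbf T}W\,,\qquad
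\tilde{\mathbf H}=W\tilde{\mathbf T}ZW\,,
\end{equation}
and choose a matrix $B$ whose $N$ columns span the eigenvectors belonging to
the $N$ largest eigenvalues of $\tilde{\mathbf S}$, normalized by
$B^\dagger\tilde{\mathbf S}B=1$.  The bootstrapped system is
\begin{equation}
\label{method}
\tilde U=\mbox{unitary polar factor of }B^\dagger\tilde{\mathbf H}B\,,\qquad
\tilde K=B^\dagger W\tilde{\mathbf T}\,.
\end{equation}
A different choice of $B$ amounts to a unitary change of basis.  The eigenphases
$\tilde\theta_a$ of $\tilde U$ are our estimates of the levels.  For exact input
of rank $N$, the matrix $KWB$ is unitary, and Eq.~(\ref{shift}) shows that
$\tilde U$ is unitarily equivalent to $U$.  There is no truncation error.

The sensitivity to noise depends on how evenly the evolved packets cover the
Hilbert space.  We express this by two numbers $f>0$ and $\kappa\ge1$ such that
\begin{equation}
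\label{frame}
KW^2K^\dagger\ge f\,,\qquad KK^\dagger\le\kappa f\,,
\end{equation}
and measure the input error by $\eta=\|{\mathbf E}\|/f$.  When $\eta<1/2$,
exactly $N$ eigenvalues of $\tilde{\mathbf S}$ exceed $f/2$.

Multiplying a vector by $\tilde{\mathbf S}$ or $\tilde{\mathbf H}$ is a
convolution with $M\times M$ matrices, which costs $O(M^2L+ML\ln L)$ operations
by fast Fourier transform.  For bounded $\kappa$ and small $\eta$, the spectral
projection and inverse square roots implicit in Eq.~(\ref{method}) may be
replaced by polynomials of degree logarithmic in the tolerance.  Propagating a
state by one step then costs the same, up to logarithms, as in
Ref.~\cite{kaplan}.  Listing all the levels requires diagonalizing $\tilde U$.

\section{Models of Chaotic Dynamics}
\label{secmodels}

\subsection{Level Counting}

The only property of the spectrum needed for our upper bounds is that the number
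of levels in every arc $I$ satisfies
\begin{equation}
\label{count}
{\cal N}(I)\le\frac{T_*}{2\pi}|I|+n_0\,.
\end{equation}
Here $T_*$ plays the role of the largest local Heisenberg time, and the integer
$n_0\ge1$ allows for fluctuations, including exact degeneracies.  We abbreviate
$\ell=n_0+\ln(N+L)$.

For the CUE, ${\cal N}(I)$ is distributed as a sum of independent Bernoulli
variables~\cite{hkpv} with total mean $\mu=N|I|/2\pi$.  For $0<\nu\le1$ the
average of $e^{\nu{\cal N}}$ is therefore at most $e^{\mu\nu(1+\nu)}$, and
${\cal N}$ exceeds $(1+\nu)\mu+3\nu^{-1}\ln N$ with probability at most
$N^{-3}$.  There are $N^2$ arcs with endpoints at multiples of $\Delta$, and
any arc lies in one of these that is longer by at most $2\Delta$.  Thus, with
probability at least $1-1/N$, Eq.~(\ref{count}) holds with
\begin{equation}
\label{cuecount}
T_*=(1+\nu)N\,,\qquad n_0=\lceil4+3\nu^{-1}\ln N\rceil\,.
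\end{equation}
The same argument applies to independent, uniformly distributed levels.

\subsection{Conditioning Above Threshold}
\label{seccond}

In the eigenbasis of a CUE matrix, any fixed set of orthonormal packets is Haar
distributed and independent of the levels.  More generally, let $U$ be any fixed
unitary obeying Eq.~(\ref{count}), and let $\Phi$ be Haar distributed.  We show
that there are constants $A_1$, $c_1>0$, and $\kappa$, depending only on
$\beta$, such that
\begin{equation}
\label{threshold}
ML\ge(1+8\beta)T_*\,,\quad A_1\ell\le M\le N/A_1
\quad\Longrightarrow\quad
\mbox{Eq.~(\ref{frame}) holds with } f=c_1\alpha\,,
\end{equation}
with probability at least $1-1/N$.  That $M$ channels can reduce the observation
time by at most a factor of $M$ is familiar from vector-valued nonharmonic
Fourier series~\cite{avdonin}.  Eq.~(\ref{threshold}) says that random
amplitudes achieve the full reduction with a bounded condition number.  (For
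random block Krylov matrices generated by a symmetric matrix, the lower bound
of Ref.~\cite{chen} is exponentially small in $L$.)

We use the following estimates of Haagerup and Thorbj{\o}rnsen~\cite{ht}.  Let
$\xi_j$ be finitely many matrices with $\sum_j\xi_j^\dagger\xi_j=\lambda 1$,
$\lambda\ge1$, and $\sum_j\xi_j\xi_j^\dagger=1$.  Let $\Gamma_j$ be independent
$d\times d$ matrices of independent standard complex Gaussian entries, and
$\Sigma=d^{-1/2}\sum_j\xi_j\otimes\Gamma_j$.  Then, with the overline denoting
an average,
\begin{equation}
\label{htbound}
\overline{\exp(\pm t\Sigma^\dagger\Sigma)}\le
\exp\left[\pm(\sqrt\lambda\pm1)^2t+(\lambda+1)^2t^2/d\right]\,,\qquad
0\le t\le d/2\lambda\,.
\end{equation}
Our task is to bring $K$ into this form.

The window equals unity on $L'=L-2q+2\ge(1-2\beta)L$ consecutive steps, so that
$ML'\ge(1+4\beta)T_*$.  Choose an integer $k$, depending only on $\beta$, and put
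\begin{equation}
d=\lfloor M/k\rfloor\,,\qquad J=\lfloor kL'/(1+2\beta)\rfloor\,,\qquad
\lambda=kL'/J\,.
\end{equation}
For large enough $k$ we have $J\ge L'$ and $1+2\beta\le\lambda\le1+3\beta$.
Divide the circle into $J$ equal cells centered at the points $2\pi j/J$.  By
Eq.~(\ref{count}), the number of levels in each cell is at most
\begin{equation}
\frac{T_*}{J}+n_0\le\frac{1+3\beta}{1+4\beta}\,\frac Mk+n_0\le d\,,
\end{equation}
provided that $A_1$ is large.  Moving each level to the center of its cell
defines $U_0$, with $U=U_0e^{i\Omega}$, where $\Omega$ is diagonal in the
eigenbasis and $\|\Omega\|\le\pi/J$.

Now write $\Phi=\Gamma(\Gamma^\dagger\Gamma)^{-1/2}$, where $\Gamma$ is an
$N\times M$ standard complex Gaussian matrix, and let $\Gamma'$ consist of $kd$
of its columns.  Consider $K_0=(\Gamma',U_0\Gamma',\dots,U_0^{L'-1}\Gamma')$ in
the eigenbasis.  We add fictitious levels, with independent Gaussian amplitudes,
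until each cell holds exactly $d$.  The enlarged matrix has $d\times d$ blocks
$e^{2\pi ijm/J}\Gamma_{jl}$, with row label $j$ and column label $(m,l)$, where
$0\le m<L'$ and $1\le l\le k$.  Its adjoint is $\sqrt{Jd}\,\Sigma$, with
\begin{equation}
\Sigma=d^{-1/2}\sum_{j,l}\xi_{jl}\otimes\Gamma_{jl}^\dagger\,,\qquad
\xi_{jl}=J^{-1/2}\sum_{m=0}^{L'-1}e^{-2\pi ijm/J}|m,l\rangle\langle j|\,.
\end{equation}
Here $\sum\xi_{jl}^\dagger\xi_{jl}=\lambda1$, and
$\sum\xi_{jl}\xi_{jl}^\dagger=1$ because $J\ge L'$.  Take the trace of
Eq.~(\ref{htbound}) at $t=xd/2(\lambda+1)^2$, with
$x=\frac34(\sqrt\lambda-1)^2$, and apply Markov's inequality.  The spectrum of
$\Sigma^\dagger\Sigma$ lies within $x$ of the interval
$[(\sqrt\lambda-1)^2,(\sqrt\lambda+1)^2]$, except with probability
\begin{equation}
\label{fail}
2Jd\,\exp\left[-x^2d/4(\lambda+1)^2\right]\,.
\end{equation}
Removing the fictitious levels leaves a principal submatrix of
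$\Sigma^\dagger\Sigma$.  Hence all $N$ singular values of $K_0/\sqrt{Jd}$ lie
between $(\sqrt\lambda-1)/2$ and $3$.

To restore the true levels we use the power series device of Duffin and
Eachus~\cite{duffin}.  If ${\cal M}$ multiplies block $m$ by $m$, then
\begin{equation}
K_1\equiv(\Gamma',U\Gamma',\dots,U^{L'-1}\Gamma')
=\sum_{p\ge0}\frac{(i\Omega)^pK_0{\cal M}^p}{p!}\,,\qquad
\|K_1-K_0\|\le\left(e^{\pi\lambda/k}-1\right)\|K_0\|\,.
\end{equation}
We take $k$ so large that $3(e^{\pi\lambda/k}-1)\le(\sqrt\lambda-1)/4$.  Since
$ML/4\le Jd\le ML$, it follows that $ML\lesssim K_1K_1^\dagger\lesssim ML$.

Shifting a block of times only conjugates this operator by a power of $U$, and
further times or columns add positive terms.  Two sets of $kd$ columns cover all
$M$ columns, and two blocks of $L'$ steps cover all $L+1$ steps.  Therefore
\begin{equation}
ML\lesssim\sum_{m=0}^Lw_m^2\,U^m\Gamma\Gamma^\dagger U^{-m}\le
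\sum_{m=0}^LU^m\Gamma\Gamma^\dagger U^{-m}\lesssim ML\,.
\end{equation}
Finally, for $M\le N/A_1$ we have $N/2\le\Gamma^\dagger\Gamma\le2N$, except with
probability exponentially small in $N$~\cite{vershynin}.  Then
$\Gamma\Gamma^\dagger/2N\le\Phi\Phi^\dagger\le2\Gamma\Gamma^\dagger/N$, which
gives Eq.~(\ref{frame}).  Because $\ln(Jd)\le2\ell$ and $d\ge A_1\ell/2k$, the
failure probabilities, including Eq.~(\ref{fail}) for both sets of columns, add
up to less than $1/N$ for large $A_1$.  This proves Eq.~(\ref{threshold}).

\section{Accuracy and Sensitivity to Error}
\label{secconv}

In this section $U$ and $\Phi$ are fixed and obey Eq.~(\ref{frame}).  They need
not be random, and $M$ is unrestricted.  Implied constants depend only on
$\kappa$ and $\beta$.

\subsection{Arbitrary Errors in the Input}
\label{secarb}

Ordinary perturbation theory would give $\|\tilde U-U\|\lesssim\eta$, which is
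of little use when levels are only $2\pi/N$ apart.  The taper gains a factor of
$L$.  We show that if $\eta$ and $1/L$ are below a constant depending on
$\kappa$ and $\beta$, then for a suitable choice of $B$,
\begin{equation}
\label{backward}
\tilde U=e^{iV}U\,,\qquad \|V\|\lesssim\frac\eta L\,,\qquad
\|V-V_1({\mathbf E})\|\lesssim\frac{\eta^2}{L}\,,\qquad
\|\tilde K-K\|\lesssim\eta\sqrt f\,.
\end{equation}
Here $V$ is Hermitian, and $V_1$ is a complex-linear map, independent of the
noise, which preserves Hermiticity and obeys
\begin{equation}
\label{linear}
\|V_1(E)\|\lesssim\frac{\|E\|}{fL}\qquad\mbox{for every matrix }E\,.
\end{equation}
The idea is that one time step is equivalent to displacing the window, which
changes it by only $1/q$.  The error in $\tilde U$ is an analytic function of the
noise and of this displacement, and it vanishes when either of them does.

Rescale $K$ and ${\mathbf E}$ so that $f=1$.  For arbitrary complex matrices $E$
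and $Y$ of norm at most $\rho$, define
\begin{equation}
W_Y=W+Y\,,\qquad S_Y=W_Y({\mathbf T}+E)W_Y\,,\qquad F_Y=KW_Y^2K^\dagger\,,
\qquad\Pi_Y=1-\oint_{|z|=1/2}\frac{dz}{2\pi i}\,(z-S_Y)^{-1}\,,
\end{equation}
and
\begin{equation}
B_Y=\Pi_YW_YK^\dagger F_Y^{-1}\,,\qquad
B_Y^\sharp=F_Y^{-1}KW_Y\Pi_Y\,,\qquad
Q_{YY'}=B_Y^\sharp W_Y({\mathbf T}+E)W_{Y'}B_{Y'}\,.
\end{equation}
The dependence on $E$ is left implicit.  At $E=Y=0$ we have $1\le F_0\le\kappa$,
and $S_0$ is Hermitian with spectrum in $\{0\}\cup[1,\kappa]$, so its resolvent
on the contour has norm at most $2$.  By Neumann series, all these matrices are
analytic in $E$, $Y$, $Y'$ for small $\rho$.  They differ from their values at
the origin by $O(\rho)$, with constants that depend on $\kappa$ but not on any
dimension.

When $E=0$, the identity $S_YW_YK^\dagger=W_YK^\dagger F_Y$ holds for every $Y$.
Since $F_Y$ has no spectrum in $|z|\le1/2$, it gives
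$\Pi_YW_YK^\dagger=W_YK^\dagger$.  Consequently $KW_YB_Y=1$, and in the same way
$B_Y^\sharp W_YK^\dagger=1$, so that
\begin{equation}
\label{qone}
Q_{YY'}=1\qquad\mbox{when }E=0\,.
\end{equation}
We may now define, by power series about the identity,
\begin{equation}
R=Q_{00}^{-1/2}Q_{0Y}Q_{YY}^{-1/2}\,,\qquad
R^\sharp=Q_{YY}^{-1/2}Q_{Y0}Q_{00}^{-1/2}\,,\qquad
{\cal V}(E,Y)=-i\ln\left[R(R^\sharp R)^{-1/2}\right]\,,
\end{equation}
and fix $\rho=\rho(\kappa)$ so that $\|{\cal V}\|\le1$ throughout.  By
Eq.~(\ref{qone}), ${\cal V}(0,Y)=0$, and by construction ${\cal V}(E,0)=0$.  For
Hermitian $E$ and $Y$, the symbol $\sharp$ is the adjoint and ${\cal V}$ is
Hermitian.  The Schwarz lemma, applied to $\zeta\mapsto{\cal V}(E,\zeta Y)$,
gives $\|{\cal V}\|\le\|Y\|/\rho$.  Cauchy's estimate, applied to
$\zeta\mapsto{\cal V}(\zeta E,Y)$, then bounds the term of order $p$ in $E$:
\begin{equation}
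\label{cauchy}
{\cal V}=\sum_{p\ge1}{\cal V}_p\,,\qquad
\|{\cal V}_p\|\le\frac{\|Y\|}{\rho}\left(\frac{\|E\|}{\rho}\right)^p\,.
\end{equation}

It remains to connect ${\cal V}$ with $\tilde U$.  Take $E={\mathbf E}$ and
$Y=ZWZ^\dagger-W$, for which $\|Y\|\le1/q\le1/\beta L$.  Because the noisy matrix
$\tilde{\mathbf T}$ is block Toeplitz, $S_Y=Z\tilde{\mathbf S}Z^\dagger$ exactly,
and so $\Pi_Y=Z\Pi_0Z^\dagger$.  Eq.~(\ref{shift}) gives $KW_Y=UKWZ^\dagger$ and
$F_Y=UF_0U^\dagger$.  It follows that
\begin{equation}
\label{covariance}
B_Y=ZB_0U^{-1}\,,\qquad Q_{00}=B_0^\dagger\tilde{\mathbf S}B_0\,,\qquad
Q_{YY}=UQ_{00}U^\dagger\,,\qquad
Q_{0Y}=B_0^\dagger\tilde{\mathbf H}B_0U^\dagger\,.
\end{equation}
Now $\Pi_0$ projects on the $N$ leading eigenvectors of $\tilde{\mathbf S}$, so
$B=B_0Q_{00}^{-1/2}$ is an allowed choice in Eq.~(\ref{method}).  By
Eq.~(\ref{covariance}), $B^\dagger\tilde{\mathbf H}B=RU$, whose polar factor is
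$e^{i{\cal V}}U$.  With $V={\cal V}$ and $V_1={\cal V}_1$, Eq.~(\ref{cauchy})
yields Eq.~(\ref{linear}) and, for $\eta\le\rho/2$, the bounds on $V$ in
Eq.~(\ref{backward}).  Lastly,
$\tilde K=Q_{00}^{-1/2}B_0^\sharp W({\mathbf T}+E)$ is bounded and analytic in
$E$, and equals $K$ at $E=0$.  The Schwarz lemma gives the last bound in
Eq.~(\ref{backward}).

To convert bounds on $V$ into bounds on levels, we use the monotonicity of
eigenphases.  For Hermitian $X$, list in nondecreasing order, with multiplicity,
all real numbers $\theta_a(X)$, $a\in{\mathbb Z}$, that are eigenphases of
$e^{iX}U$.  The determinant allows us to fix the origin of the labels by
$\sum_{a=1}^N\theta_a(X)=\sum_{a=1}^N\theta_a+{\rm Tr}\,X$.  Along a segment
$X_x=X+x(X'-X)$ the eigenphases can be followed analytically~\cite{kato}.  Their
derivatives are expectation values of
$\int_0^1e^{iyX_x}(X'-X)e^{-iyX_x}dy$ in an orthonormal eigenbasis, and they add
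up to ${\rm Tr}\,(X'-X)$.  Hence
\begin{equation}
\label{monotone}
X\le X'\quad\Longrightarrow\quad\theta_a(X)\le\theta_a(X')\,.
\end{equation}
We label the bootstrapped levels by $\tilde\theta_a=\theta_a(V)$.  Comparison
with $X=\pm\|V\|$ shows that, for any spectrum and any input error with small
$\eta$, however correlated,
\begin{equation}
\label{worstcase}
\max_a|\tilde\theta_a-\theta_a|\lesssim\eta/L\,.
\end{equation}

\subsection{Gaussian Noise}
\label{secgauss}

For Gaussian noise, individual matrix elements of $V$ are much smaller than its
norm.  Their natural scale is
\begin{equation}
s=\frac{\epsilon}{f\sqrt{NL}}\,.
\end{equation}

We first bound $\eta$.  The norm of a block Toeplitz matrix is at most the
largest norm of its symbol, so
$\|{\mathbf E}\|\le2\epsilon\max_\theta\|\sum_{m=1}^L{\mathbf D}(m)e^{im\theta}\|$.
By Bernstein's inequality for trigonometric polynomials, this maximum is at most
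twice the maximum over $7L$ equally spaced points.  At each point the sum is an
$M\times M$ Gaussian matrix with independent entries of variance $L/N$.  The
standard tail bound for its norm~\cite{vershynin} gives, with probability at
least $1-1/N$,
\begin{equation}
\label{etabound}
\eta\lesssim Ls\sqrt{M+\ln(N+L)}\,.
\end{equation}
We assume that the right side is small enough for Sec.~\ref{secarb} to apply.

Next, let $x$ and $y$ be unit vectors with blocks $x_n$ and $y_n$.  The part of
$\langle x,{\mathbf E}y\rangle$ coming from above the diagonal is
$\epsilon\sum_{m=1}^L{\rm Tr}\,[{\mathbf D}(m)\sum_ny_{n+m}x_n^\dagger]$, and
$\|\sum_ny_{n+m}x_n^\dagger\|_F\le1$ by the Cauchy--Schwarz inequality.  The
part from below is similar, so the root mean square (rms) of
$\langle x,{\mathbf E}y\rangle$ is at most $2\epsilon\sqrt{L/N}$.  For unit
vectors $\psi$ and $\psi'$, Eq.~(\ref{linear}) and the duality between the
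operator and trace norms give a representation
$\langle\psi,V_1(E)\psi'\rangle=\sum_j\mu_j\langle x_j,Ey_j\rangle$, with fixed
unit vectors $x_j$, $y_j$ and $\sum_j|\mu_j|\lesssim1/fL$.  The centered
Gaussian matrix $V_1=V_1({\mathbf E})$ therefore satisfies
\begin{equation}
\label{weak}
{\rm rms}\,\langle\psi,V_1\psi'\rangle\lesssim s\,\|\psi\|\,\|\psi'\|
\qquad\mbox{for all }\psi,\psi'\,.
\end{equation}

From here on we also assume Eq.~(\ref{count}).  To isolate the part of $V$ that
acts near a phase $\varphi$ on a scale $r>0$, we introduce the weight
\begin{equation}
G_{\varphi,r}=\sum_b\frac{|\Psi_b\rangle\langle\Psi_b|}
{\sqrt{r+|\theta_b-\varphi|}}\,.
\end{equation}
By Eq.~(\ref{count}), the $j$-th closest level to $\varphi$ is at distance at
least $\pi(j-n_0)/T_*$.  Thus $G=G_{\varphi,r}$ obeys
\begin{equation}
\|G\|^2\le\frac1r\,,\qquad
\|G\|_F^2\le\frac{n_0}{r}+\frac{T_*}{\pi}(1+\ln N)\,.
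\end{equation}
The norm of $GV_1G$ is the maximum modulus of the real Gaussian process
$\langle G\psi,V_1G\psi\rangle$ on the unit sphere.  Its increments are
${\rm Re}\,\langle G(\psi+\psi'),V_1G(\psi-\psi')\rangle$, whose rms is
$\lesssim s\|G\|\,\|G(\psi-\psi')\|$ by Eq.~(\ref{weak}).  We compare with the
process $s\|G\|\,{\rm Re}\,\langle g,G\psi\rangle$, where $g$ is a standard
Gaussian vector.  By the Sudakov--Fernique inequality, the expected maximum, for
either sign, is $\lesssim s\|G\|\,\|G\|_F$.  By Gaussian concentration, the
maximum exceeds this by $\lesssim s\|G\|^2\sqrt\ell$, except with probability
$N^{-2}$~\cite{vershynin}.

The nonlinear remainder in Eq.~(\ref{backward}) adds $\lesssim\eta^2/Lr$ to
$\|GVG\|$.  Passing from $iV$ to $V'=e^{iV}-1$ adds at most $\|V\|^2/r$, which
is smaller still.  On the event (\ref{etabound}), for any given $\varphi$ and
$r$, we conclude that except with probability $N^{-2}$,
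\begin{equation}
\label{weighted}
\|GVG\|+\|GV'G\|\lesssim\gamma(r)\equiv\frac{r_0}{r}+s\sqrt{\frac{T_*\ell}{r}}\,,
\qquad
r_0=s\sqrt\ell+s^2\left[T_*\ell+L(M+\ell)\right]\,.
\end{equation}
Each of the three results below uses Eq.~(\ref{weighted}) once at every level
$\varphi=\theta_a$, and so holds with probability at least $1-2/N$.

\subsection{Levels and Wave Functions}
\label{secenergy}

Since $\gamma(xr_0)\le1/x+1/\sqrt x$, we may take $r$ to be a fixed multiple of
$r_0$ for which $\|GVG\|\le1$, with $G=G_{\theta_a,r}$.  This means that
$-G^{-2}\le V\le G^{-2}$.  The operators $\pm G^{-2}$ commute with $U$, and move
the level $\theta_b$ to $\theta_b\pm(r+|\theta_b-\theta_a|)$.  These are
nondecreasing functions of $\theta_b$, so the order of the levels is preserved
and $\theta_a(\pm G^{-2})=\theta_a\pm r$.  Eq.~(\ref{monotone}) now gives
\begin{equation}
\label{levels}
\max_a|\tilde\theta_a-\theta_a|\lesssim r_0\,.
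\end{equation}
No level spacing appears in this bound.

An individual eigenvector, on the other hand, is necessarily sensitive to its
nearest neighbor.  For a nondegenerate level let
$g_a=\min\{1/T_*,\min_{b\ne a}|\theta_b-\theta_a|\}$, and take
$G=G_{\theta_a,g_a}$, for which $\gamma(g_a)\le2r_0/g_a$.  Suppose that
$r_0/g_a$ is small.  By Eq.~(\ref{levels}),
$|e^{i\tilde\theta_a}-e^{i\theta_b}|\gtrsim g_a+|\theta_b-\theta_a|$ for
$b\ne a$.  Let $\chi$ be the component of the normalized eigenvector
$\tilde\Psi_a$ of $\tilde U$ orthogonal to $\Psi_a$.  Multiplying the eigenvalue
equation $(e^{i\tilde\theta_a}-U)\tilde\Psi_a=V'U\tilde\Psi_a$ by $G$, we find
\begin{equation}
\|G^{-1}\chi\|\lesssim\|GV'G\|\,\|G^{-1}\tilde\Psi_a\|\lesssim
\frac{r_0}{g_a}\left(\sqrt{g_a}+\|G^{-1}\chi\|\right)\,.
\end{equation}
The last term can be absorbed on the left, and
$\|\chi\|\le g_a^{-1/2}\|G^{-1}\chi\|$.  Hence
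$\|\tilde\Psi_a-\Psi_a\|\lesssim r_0/g_a$ for a suitable overall phase.  The same
bound is trivial when $r_0/g_a$ is not small.

The $m$-th block of $K^\dagger\Psi_a$ is $e^{-im\theta_a}v_a$, so we estimate the
wave function amplitudes by
\begin{equation}
\tilde v_a=\frac1{L+1}\sum_{m=0}^Le^{im\tilde\theta_a}
(\tilde K^\dagger\tilde\Psi_a)_m\,.
\end{equation}
The error is at most
$(L+1)^{-1/2}\|\tilde K^\dagger\tilde\Psi_a-K^\dagger\Psi_a\|
+L|\tilde\theta_a-\theta_a|\,\|v_a\|$.  Using
$(L+1)\|v_a\|^2=\|K^\dagger\Psi_a\|^2\ge f$, together with
Eqs.~(\ref{backward}) and (\ref{worstcase}), we obtain
\begin{equation}
\label{amplitudes}
\frac{\|\tilde v_a-v_a\|}{\|v_a\|}\lesssim\eta+\frac{r_0}{g_a}\,.
\end{equation}

\subsection{Long-Time Dynamics}
\label{sectime}

The matrix ${\mathbf T}(t)=K^\dagger U^tK$ has blocks ${\mathbf C}(t+n-m)$, and
is estimated by $\tilde{\mathbf T}(t)=\tilde K^\dagger\tilde U^t\tilde K$.  The
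ratio
${\cal E}(t)=\|\tilde{\mathbf T}(t)-{\mathbf T}(t)\|_F^2/\|{\mathbf T}(t)\|_F^2$
is the relative error used in Ref.~\cite{kaplan}, with numerator and denominator
averaged over times within $L$ of $t$.  Since ${\mathbf T}(t)$ has $N$ singular
values no smaller than $f$, and the difference has rank at most $2N$, we have
$\sqrt{{\cal E}(t)}\lesssim\eta+\|\tilde U^t-U^t\|$.

Fix an integer $t\ge1$, and put $r=1/t$, $z=e^{r+i\varphi}$, and
$G=G_{\varphi,r}$.  If $\theta_a$ is the level nearest to $\varphi$, then
$|\theta_b-\theta_a|\le2|\theta_b-\varphi|$ for all $b$, so
$G^2\le2G_{\theta_a,r}^2$.  Eq.~(\ref{weighted}) at the $N$ levels therefore
implies the same bound at every $\varphi$.  Moreover $(z-U)^{-1}=G\Xi G$, with
$\Xi$ diagonal and $\|\Xi\|\lesssim1$.  For small $\gamma(r)$,
\begin{equation}
(z-\tilde U)^{-1}-(z-U)^{-1}=G\Big[\sum_{p\ge1}(\Xi\,GV'G\,U)^p\,\Xi\Big]G\,,
\end{equation}
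and the bracket has norm $\lesssim\gamma(r)$.  We multiply by $z^t$, which has
modulus $e$, and integrate around the circle.  For any unit vector,
$\int\|G_{\varphi,r}\psi\|^2d\varphi=2\ln(1+\pi t)$, and the Cauchy--Schwarz
inequality gives $\|\tilde U^t-U^t\|\lesssim\gamma(1/t)\ln(1+t)$.  Again the
bound is trivial if $\gamma$ is not small.  Thus, for each $t$,
\begin{equation}
\label{dynamics}
\sqrt{{\cal E}(t)}\lesssim\eta+\left(r_0t+s\sqrt{T_*\ell\,t}\right)\ln(1+t)\,.
\end{equation}

\subsection{Open Systems}
\label{secopen}

The gain of a factor $L$ does not depend on unitarity.  Let $U$ be any
invertible matrix, with correlation data known up to time $2L$.  Redefine
${\mathbf T}_{mn}={\mathbf C}(L+n-m)$, so that ${\mathbf T}=K'K$, where $K'$ has
block rows $\Phi^\dagger U^{L-m}$.  Assume Eq.~(\ref{frame}) for both $K$ and
$K'^\dagger$.  Keep Eq.~(\ref{sh}), let $B$ span the $N$ leading right singular
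vectors of $\tilde{\mathbf S}$, and set
$\tilde U=(B^\dagger\tilde{\mathbf S}^\dagger\tilde{\mathbf S}B)^{-1}
B^\dagger\tilde{\mathbf S}^\dagger\tilde{\mathbf H}B$.  Then, for small $\eta$
and $1/L$,
\begin{equation}
\label{open}
\tilde U\mbox{ is similar to }RU\,,\qquad\|R-1\|\lesssim\eta/L\,.
\end{equation}

To see this, repeat Sec.~\ref{secarb} with an additional independent variable
$E^\sharp$, which stands for $E^\dagger$.  Put
$S_Y^\sharp=W_Y({\mathbf T}^\dagger+E^\sharp)W_Y$, and define $\Pi_Y$ using
$S_Y^\sharp S_Y$ in place of $S_Y$.  Let
$Q_Y=B_0^\sharp S_0^\sharp W({\mathbf T}+E)W_YB_Y$ and $R=Q_0^{-1}Q_Y$.  At
$E=E^\sharp=0$ we have $S_Y^\sharp S_YW_YK^\dagger=W_YK^\dagger F'_YF_Y$, where
$F'_Y=K'^\dagger W_Y^2K'$ and $\|(F_Y'F_Y)^{-1}\|<2$.  As before this gives
$KW_YB_Y=1$, and hence $Q_Y=F'_0\ge1$ for every $Y$.  The analytic function $R-1$
thus vanishes both at zero noise and at $Y=0$, and the Schwarz lemma in each
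variable gives the stated bound.  For the displaced window the relation
$B_Y=ZB_0U^{-1}$ is unchanged, and it shows that $\tilde U=RU$ when $B=B_0$.

The hypothesis holds, in particular, when $U$ is a contraction within a small
multiple of $1/L$ of a unitary $U_c$ obeying Eq.~(\ref{frame}).  For $U_c$
itself, $K_c'=K_c^\dagger U_c^L$.  The expansion
$U^m-U_c^m=\sum_{j<m}U^j(U-U_c)U_c^{-1-j}U_c^m$ gives
$\|K-K_c\|\le L\|U-U_c\|\,\|K_c\|$, and likewise for $K'$.  Near threshold this
allows resonance widths of order $M\Delta$.  For a nonnormal $U$, the error in an
individual resonance also involves its condition number.

\section{Optimality for Chaotic Systems}
\label{secopt}

\subsection{Accuracy Above Threshold}

Let $U$ be drawn from the CUE, and assume Eq.~(\ref{regime}) with $A$ large.
Choose $\beta=\delta/16$, and $\nu=4\beta$ in Eq.~(\ref{cuecount}).  Then
$ML\ge(1+16\beta)N\ge(1+8\beta)T_*$.  Also $A\le L\le N$, so $\ell\lesssim\ln N$.
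By Eq.~(\ref{threshold}), $f=c_1\alpha$ and $\kappa$ depends only on $\delta$.
Substituting into the definitions of Sec.~\ref{secgauss},
\begin{equation}
Ns\sqrt\ell\lesssim u\,,\qquad
\eta\lesssim\frac{\epsilon}{\sqrt\alpha}\le\min(\epsilon,u)\,,\qquad
L(M+\ell)\lesssim N\ln N\,,\qquad Nr_0\lesssim u+u^2\,.
\end{equation}
The smallness conditions of Sec.~\ref{secconv} are met, and Eq.~(\ref{levels})
becomes Eq.~(\ref{main}).  For $u\le1$, Eqs.~(\ref{amplitudes}) and
(\ref{dynamics}) become
\begin{equation}
\label{cueresults}
\frac{\|\tilde v_a-v_a\|}{\|v_a\|}\lesssim\frac{u\Delta}{g_a}\,,\qquad\qquad
\sqrt{{\cal E}(t)}\lesssim u\,\frac{t}{T_H}\ln t\quad(t\ge T_H)\,.
\end{equation}
Up to a logarithm, the break time is at least $T_H/u$.  It diverges as the noise
goes to zero at fixed $\alpha>1$, in contrast with the estimate
$(T_H/M)e^{\alpha/2}$ for truncated first returns.

We may also compare with the case of a complete basis, $M=N$, in terms of the
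variance $\sigma^2=\epsilon^2/N$ of each input element.  Here Eq.~(\ref{frame})
holds for every $U$, with $f=3L/4$ and $\kappa\le2$.  Whenever
$\sigma^2(N+\ln L)/L$ and $1/L$ are small, Eqs.~(\ref{worstcase}) and
(\ref{etabound}) bound the level error by a constant times
$\sigma\sqrt{N+\ln L}\,L^{-3/2}$, for an arbitrary spectrum.  The bound of
Ref.~\cite{fuksa} is $\sigma^2N^3L^{-1}+\sigma N^{3/2}L^{-3/2}$ up to logarithms,
in a model that allows different initial and final bases and uses bounded
rather than Gaussian noise.

\subsection{Limit Set by the Noise}

We now prove Eq.~(\ref{lower}), for arbitrary $M$, $L$, and $\epsilon>0$, by a
change of measure of the kind used in testing many hypotheses.  In this
subsection the levels are labeled in random order.  Their density is
$p(\theta)\propto\prod_{a<b}|e^{i\theta_a}-e^{i\theta_b}|^2$, and the
eigenvectors are independent of them and exchangeable.  Put $h=c_2\min(u,1)/N$,
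with a small absolute constant $c_2$, so that $h\le\Delta/8$.  Given any method,
we say that it {\it succeeds} if its output can be matched to the true levels
with all errors below $h/2$.

Call a level {\it exposed} if the next level above it is at least $\Delta/4$
away.  Let $\theta+he_a$ be the spectrum with level $a$ raised by $h$, and let
\begin{equation}
\Lambda_a=\frac{p(\theta+he_a)}{p(\theta)}\;
\frac{p(\mbox{data}\,|\,\theta+he_a,\Psi)}{p(\mbox{data}\,|\,\theta,\Psi)}\,.
\end{equation}
By a shift of the integration variable, the average of $\Lambda_a$ times the
indicator of ``success, with $a$ exposed'' is the probability of the following
event: the output matches $\theta-he_a$, and $a$ is exposed in $\theta-he_a$.
These events are disjoint for different $a$.  Indeed, exposure means that
$\theta-he_a$ has no level at distance less than $h$ from $\theta_a$, whereas
$\theta-he_b$ contains $\theta_a$, so no output matches both.  Therefore
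\begin{equation}
\label{sumrule}
\overline{{\mathbf 1}_{\rm success}\sum_{a\ {\rm exposed}}\Lambda_a}\le1\,.
\end{equation}
It suffices to show that the sum is almost always large.

We use Eq.~(\ref{cuecount}) with $\nu=1$.  Any $2n_0$ consecutive spacings then
have total length greater than $\pi n_0/N$, so one of them exceeds $\Delta/4$.
Thus at least $\lfloor N/2n_0\rfloor$ levels are exposed.  Because
$\sum_a\|v_a\|^2=M$, at least half of all levels have $\|v_a\|^2\le2M/N$, and
given their number they form a uniformly random subset.  By Chebyshev's
inequality, at least a quarter of the exposed levels belong to this subset,
except with probability $O(\ln N/N)$.  Let $a$ be any such level.

For the first factor in $\Lambda_a$, let $x_b\in[\Delta/4,2\pi)$ be the distance
from $\theta_a$ upward to $\theta_b$.  Concavity of $\sin(x/2)$ on $[0,2\pi]$,
followed by Eq.~(\ref{count}), gives
\begin{equation}
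\frac{p(\theta+he_a)}{p(\theta)}\ge\prod_{b\ne a}\Big(1-\frac h{x_b}\Big)^2
\ge\exp\Big[-4h\sum_{b\ne a}\frac1{x_b}\Big]
\ge\exp\Big[-4h\Big(\frac{4n_0}\Delta+\frac N\pi(1+\ln N)\Big)\Big]\ge N^{-1/8}
\end{equation}
for small $c_2$.  The logarithm of the second factor is Gaussian, with mean
$-{\cal K}$ and variance $2{\cal K}$, where by Eq.~(\ref{data})
\begin{equation}
{\cal K}=\frac N{\epsilon^2}\|v_a\|^4\sum_{m=1}^L|e^{imh}-1|^2
\le\frac{4M^2L^3h^2}{N\epsilon^2}=\frac{4(Nh)^2}{u^2}\ln N\le4c_2^2\ln N\,.
\end{equation}
For small $c_2$, this factor also exceeds $N^{-1/8}$, except with probability
$N^{-2}$.  Altogether, for large $N$, the sum in Eq.~(\ref{sumrule}) is at least
$\frac14\lfloor N/2n_0\rfloor N^{-1/4}\ge\sqrt N$, except with probability
$O(\ln N/N)$.  The probability of success is therefore $O(N^{-1/2})$, which
proves Eq.~(\ref{lower}).

Eqs.~(\ref{main}) and (\ref{lower}) agree up to a constant whenever $u\le1$.  In
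particular, the noise level at which the whole spectrum can still be resolved
is of order $\alpha^{3/2}/\sqrt{M\ln N}$.  Ref.~\cite{kaplan} observed a
tolerance nearly independent of $M$ and $N$ for an integrated measure of the
spectral error.  Such independence cannot hold for the resolution of all
individual levels, whatever method is used.

\subsection{Failure Below Threshold}

Finally, let $ML<N$, and allow the input to be exact.  The data are determined
by the action of $U$ on the span of $\Phi,U\Phi,\dots,U^{L-1}\Phi$, which has
dimension at most $ML$.  This action can be revealed one vector at a time, each
vector being chosen on the basis of the earlier results.  By invariance of the
Haar measure, at every stage $U$ remains a uniformly random isometry between the
orthogonal complements of the vectors used and of their images.  At the end
these complements are not trivial, so $\det U$ is uniformly distributed on the
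unit circle, given the data.

If a method returns levels with {\it mean} error at most $x\Delta$, it has found
the phase of $\det U$ to within $Nx\Delta=2\pi x$.  Hence, for any method and the
best matching of levels,
\begin{equation}
{\rm Prob}\left[\frac1N\sum_a|\tilde\theta_a-\theta_a|\le x\Delta\right]\le2x
\qquad(\alpha<1)\,.
\end{equation}
The condition $\alpha\ge1+\delta$ in Eq.~(\ref{regime}) thus cannot be relaxed to
any $\alpha<1$.

\section{Summary}
\label{secsum}

In the random matrix model of a chaotic map, short-time correlations begin to
determine the individual system at $MT_{\rm max}=T_H$.  With at least
logarithmically many wave packets, the reconstruction is stable as soon as this
threshold is exceeded by any fixed fraction.  Tapered bootstrapping then has no
truncation error, and it locates all levels, however close together, with an
error of order $\epsilon\sqrt{M\ln N/\alpha^3}$ spacings, as long as this is
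below one.  No method achieves a smaller order.  The same calculation gives wave
function amplitudes and long-time dynamics with controlled errors.

The bounds of Sec.~\ref{secconv} hold for any system obeying Eqs.~(\ref{frame})
and (\ref{count}).  We have verified these conditions for the CUE, and verified
Eq.~(\ref{frame}) for random packets in any system obeying Eq.~(\ref{count}).
We have not done so for Gaussian packets in a specific quantized map, or for $M$
fixed as $N$ grows.  The constants have not been optimized, and no optimality is
claimed for wave functions or for open systems.

\begin{thebibliography}{99}

\bibitem{kaplan} L. Kaplan, Phys. Rev. E {\bf 71}, 056212 (2005);
arXiv:nlin/0503058.

\bibitem{smith} A. M. Smith and L. Kaplan, arXiv:0907.5037; arXiv:1006.5733.

\bibitem{fdm} M. R. Wall and D. Neuhauser, J. Chem. Phys. {\bf 102}, 8011
(1995); V. A. Mandelshtam and H. S. Taylor, J. Chem. Phys. {\bf 107}, 6756
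(1997).

\bibitem{cross} J. Main, K. Weibert, V. A. Mandelshtam, and G. Wunner, Phys.
Rev. E {\bf 60}, 1639 (1999); V. A. Mandelshtam, J. Theor. Comput. Chem.
{\bf 2}, 497 (2003).

\bibitem{gambetta} F. M. Gambetta, S. Y. Wang, and R. A. Santos,
arXiv:2610.03696.

\bibitem{epperly} E. N. Epperly, L. Lin, and Y. Nakatsukasa, SIAM J. Matrix
Anal. Appl. {\bf 43}, 1263 (2022); W. Kirby, Quantum {\bf 8}, 1457 (2024).

\bibitem{ding} Z. Ding, E. N. Epperly, L. Lin, and R. Zhang, arXiv:2404.03885.

\bibitem{fannjiang} A. Fannjiang, W. Li, and W. Liao, arXiv:2504.06842.

\bibitem{moitra} A. Moitra, arXiv:1408.1681.

\bibitem{benarous} G. Ben Arous and P. Bourgade, Ann. Probab. {\bf 41}, 2648
(2013).

\bibitem{qfames} Z. Ding, L. Lin, Y. Yang, and R. Zhang, arXiv:2510.07439;
L. Zhang and Z. Ding, arXiv:2610.20482.

\bibitem{fuksa} J. Fuksa, J. Eisert, and I. Roth, arXiv:2611.04521.

\bibitem{hkpv} J. B. Hough, M. Krishnapur, Y. Peres, and B. Vir\'ag, Probab.
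Surv. {\bf 3}, 206 (2006).

\bibitem{avdonin} S. A. Avdonin and S. A. Ivanov, {\it Families of
Exponentials} (Cambridge University Press, Cambridge, 1995); A. Barhoumi,
V. Komornik, and M. Mehrenberger, Ann. Univ. Sci. Budapest. E\"otv\"os Sect.
Math. {\bf 53}, 17 (2010).

\bibitem{chen} T. Chen, E. N. Epperly, R. A. Meyer, C. Musco, and A. Rao,
arXiv:2508.06486.

\bibitem{ht} U. Haagerup and S. Thorbj{\o}rnsen, Doc. Math. {\bf 4}, 341
(1999).

\bibitem{duffin} R. J. Duffin and J. J. Eachus, Bull. Am. Math. Soc. {\bf 48},
850 (1942).

\bibitem{vershynin} R. Vershynin, {\it High-Dimensional Probability} (Cambridge
University Press, Cambridge, 2018), Chaps.~4, 5, and 7.

\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators}
(Springer, Berlin, 1966), Chap.~II.

\end{thebibliography}

\end{document}
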